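\documentclass[reqno,tbtags]{amsproc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{definition}[theorem]{Definition}

\def\subhead{\smallskip\noindent\textbf}
\newcommand{\A}{\mathcal A}
\newcommand{\PP}{\mathcal P}
\newcommand{\UU}{\mathcal U}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The absolute of a generic random walk]{The absolute of a generic random walk on a finitely generated group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the minimal Martin boundary of a Baire generic symmetric random walk on an arbitrary finitely generated group. If the group is virtually nilpotent, the whole Laplacian absolute of such a walk is one point. For every other group, the minimal positive harmonic functions form a space homeomorphic to the Hilbert space, and so do the minimal positive eigenfunctions for each eigenvalue above the spectral radius. For groups with infinite conjugacy classes, the normalized positive superharmonic functions form the Poulsen simplex, and the full Martin boundary is the Hilbert cube.

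We prove versions of these results for walks with an exponential moment and deduce the converse of Margulis' theorem for this class of walks. For finitely supported walks we obtain a partial converse of Margulis' theorem and a converse of de~Finetti's theorem.
\end{abstract}

\maketitle

\section{Introduction}

This article is about the absolute of a group, the boundary introduced by A.~M.~Vershik and A.~V.~Malyutin \cite{VM15}--\cite{VM2}. Its points are the ergodic Markov measures that share their cotransition probabilities with a given random walk. The main, or Laplacian, part of the absolute is identified in~\cite{VM2} with the set of minimal positive eigenfunctions of the Laplace operator. Its fiber over the eigenvalue~$1$ is thus the classical minimal Martin boundary.

Three general problems are raised in~\cite{VM2}. The first is to describe the Laplacian absolute of an arbitrary finitely generated group. The second is whether its fibers over nonextreme eigenvalues are all alike \cite[Remarks~3.7, item~3]{VM2}. The third is to find the groups that act trivially on it \cite[Remarks~3.7, item~4]{VM2}; nilpotent groups do so by Margulis' theorem~\cite{Ma}. The known descriptions of Martin boundaries rely on the geometry of special classes of groups, such as nilpotent, hyperbolic, and relatively hyperbolic groups (see \cite{An}, \cite{DGP}, \cite{DGGP}, \cite{Wo}).

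We treat all finitely generated groups at once, and let the walk be generic in the sense of Baire among the symmetric measures with a prescribed moment. The outcome is a dichotomy (Theorem~\ref{th:main}). For a generic symmetric measure with a finite moment of any given order $p\ge0$, \textit{either the group is virtually nilpotent and the Laplacian absolute is a single point, or the minimal Martin boundary and all nonextreme fibers of the Laplacian absolute are homeomorphic to the Hilbert space~$\ell^2$}. For generic walks this settles the second problem and determines the fibers in the first, apart from the extreme fiber of a nonamenable group. The method also applies to measures with an exponential moment, and in that class it solves the third problem: \textit{a group acts trivially on the Laplacian absolutes of all such walks if and only if it is finite-by-nilpotent} (Corollary~\ref{cor:Margulis}).

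Generic measures have infinite support, whereas the questions of~\cite{VM2} are posed for finite collections of generators. In that narrower setting our results are partial. We reduce the third problem to a class of groups of intermediate growth of which we know no member, but we do not prove that this class is empty.

Two lines of earlier work are close to ours. Gou\"ezel~\cite{Go} showed that on a nonamenable group any given sequence tending to infinity diverges in the Martin compactification of some measure with exponential tails. We borrow his idea that one rare long jump can dominate the Green function at a distant point. Frisch, Hartman, Tamuz, and Vahidi Ferdowsi~\cite{FHTV} characterized virtually nilpotent groups by the triviality of all Poisson--Furstenberg (PF) boundaries, and Erschler and Kaimanovich~\cite{EK} identified the PF boundary for suitable walks on every group with infinite conjugacy classes. We use their switching elements. The new point is that such a jump can be arranged to make the Martin kernel at a distant point imitate \textit{any prescribed positive superharmonic function}. The extreme points of the simplex of superharmonic functions are then dense, and this property determines the simplex completely~\cite{LOS}. Generic measures were studied in connection with the PF boundary by Alpeev~\cite{Al}, and Poulsen simplices of stationary measures appear in~\cite{BHT}.

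Here is the plan of the article.

Section~2 collects the definitions and the classical facts that we use.

Section~3 deals with groups with infinite conjugacy classes. For them we find both the minimal and the full Martin boundary of a generic walk (Theorem~\ref{th:ICC}). The key step is the jump lemma (Lemma~\ref{lem:jump}).

In Section~4 we pass to arbitrary groups and prove the dichotomy and the converse of Margulis' theorem.

Section~5 concerns finitely supported walks. We give an algebraic condition necessary for a quotient to preserve the positive eigenfunctions (Theorem~\ref{th:Frattini}). Using the degenerate part of the absolute, we then prove a converse of the de~Finetti-type theorem of~\cite{VM1} (Corollary~\ref{cor:deFinetti}).

Section~6 contains examples, one of which shows that exponential tails cannot be replaced by superexponential ones.

\section{Necessary definitions}

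Throughout, $G$ is a finitely generated group with identity~$e$. We fix a finite symmetric generating set $S_0\ni e$ and write $|g|$ for the word length. Except in Section~5, the step distribution~$\mu$ of a walk is a symmetric probability measure whose support generates~$G$. We write $\mu^k$ for its convolution powers. For a symmetric nonnegative $\nu\in\ell^1(G)$, the norm of convolution by~$\nu$ on~$\ell^2(G)$ is denoted by~$\rho(\nu)$.

\subhead{2.1. Eigenfunctions and the Laplacian absolute.}
The \textit{Laplace operator} is
$$
\Delta f(x)=\sum_{g\in G}\mu(g)f(xg).
$$
For $\lambda\ge\rho(\mu)$, let $\Sigma_\lambda$ be the set of positive functions~$f$ with $f(e)=1$ and $\Delta f\le\lambda f$. (For smaller~$\lambda$ there are none.) These functions satisfy Harnack's inequality
\begin{equation}\label{eq:Harnack}
f(xg)\le C^{|g|}f(x),\qquad C=C(\mu,\lambda).
\end{equation}
By \eqref{eq:Harnack} and Fatou's lemma, $\Sigma_\lambda$ is a convex metrizable compactum under pointwise convergence. The group acts on it by the homeomorphisms $(gf)(x)=f(g^{-1}x)/f(g^{-1})$.

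A positive solution of $\Delta f=\lambda f$ is \textit{minimal} if all positive solutions dominated by~$f$ are proportional to it. Let $\A_\lambda=\A_\lambda(G,\mu)\subset\Sigma_\lambda$ be the space of normalized minimal solutions.

\begin{definition}
The \textit{Laplacian absolute} of $(G,\mu)$ is the union of the \textit{fibers}~$\A_\lambda$, $\lambda\ge\rho(\mu)$. The fiber over $\rho(\mu)$ is called \textit{extreme}.
\end{definition}

A function $f\in\A_\lambda$ corresponds to the Markov chain with transition probabilities $p(x,xg)=\mu(g)f(xg)/(\lambda f(x))$. For the uniform measure on a finite collection of generators, these chains are exactly the nondegenerate ergodic central measures \cite[Theorem~3.4]{VM2}, so the definition agrees with that of~\cite{VM2}. The point~$f$ is fixed by~$G$ if and only if it is a \textit{character}, that is, a homomorphism to~$\mathbb R_{>0}$. Equivalently, the chain has independent identically distributed increments.

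\subhead{2.2. The Green function and the Martin boundary.}
Suppose that the \textit{Green function} $\Phi=\Phi_{\mu,\lambda}=\sum_{k\ge0}\lambda^{-k}\mu^k$ is finite. For $y\in G$, and more generally for a finitely supported probability measure~$a$ on~$G$, define the \textit{Martin kernels}
$$
K_{\mu,\lambda}(x,y)=\frac{\Phi(x^{-1}y)}{\Phi(y)},\qquad
K_{\mu,\lambda}(x,a)=\frac{\sum_y a(y)\Phi(x^{-1}y)}{\sum_y a(y)\Phi(y)}.
$$
The \textit{Martin boundary} for the eigenvalue~$\lambda$ is the set of limit points in~$\Sigma_\lambda$ of the functions $K(\cdot,y)$ as $y\to\infty$. The following facts are classical (\cite{Dy}, \cite[\S24]{Wo}).

(M1) The set $\Sigma_\lambda$ is a Choquet simplex. Its extreme points are the points of~$\A_\lambda$ and the functions $K(\cdot,y)$, $y\in G$. The latter are pairwise distinct and are not eigenfunctions.

(M2) The fiber $\A_\lambda$ is contained in the Martin boundary.

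(M3) A function in $\Sigma_\lambda$ is an eigenfunction with eigenvalue~$\lambda$ if and only if its representing measure is concentrated on~$\A_\lambda$.

If the Green series diverges at $\lambda=\rho(\mu)$, then $\Sigma_\lambda=\A_\lambda$ is one point. So in all cases a positive eigenfunction is an integral of minimal ones.

\subhead{2.3. The Poulsen simplex.}
We use the following theorems of Lindenstrauss, Olsen, and Sternfeld~\cite{LOS}. Up to affine homeomorphism, there is exactly one metrizable Choquet simplex with more than one point whose extreme points are dense. It is called the \textit{Poulsen simplex}. It is homeomorphic to the Hilbert cube, its set of extreme points is homeomorphic to~$\ell^2$, and every metrizable Choquet simplex is affinely homeomorphic to one of its closed faces. We also use Anderson's theorem \cite{A66}, \cite{A67} that the complement of a countable set in~$\ell^2$ is homeomorphic to~$\ell^2$.

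\subhead{2.4. Weights and generic measures.}
A \textit{weight} is a function $\omega(g)=w(|g|)$, where $w\ge1$ is nondecreasing and $w(m+n)\le w(m)w(n)$. It is \textit{polynomial} if $w(n)=O(n^p)$ for some~$p$ (the case $w\equiv1$ is included), and \textit{subexponential} if $w(n)^{1/n}\to1$. The main example of a weight that is not subexponential is~$e^{c|g|}$, $c>0$.

Let $\PP_\omega(G)$ be the set of all symmetric probability measures on~$G$ with $\|\mu\|_\omega:=\sum_g\omega(g)|\mu(g)|<\infty$. This norm makes it a complete metric space, in which the finitely supported measures are dense. A property holds for a \textit{generic} measure if it holds on a dense $G_\delta$ subset of~$\PP_\omega(G)$. For instance, a generic measure has full support.

The eigenvalues covered by our results form the half-line
$$
I(\mu)=\begin{cases}
(\rho(\mu),\infty)\cup\{1\}&\text{if $\omega$ is polynomial},\\
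(\rho(\mu),\infty)&\text{if $\omega$ is subexponential but not polynomial},\\
(\rho(\omega\mu),\infty)&\text{otherwise}.
\end{cases}
$$
Here $\omega\mu$ is the pointwise product, so that $\rho(\mu)\le\rho(\omega\mu)\le\|\mu\|_\omega$. Both $\rho(\mu)$ and $\rho(\omega\mu)$ are $1$-Lipschitz functions on~$\PP_\omega(G)$.

\section{Long jumps and groups with infinite conjugacy classes}

A nontrivial group is called an \textit{ICC group} if every conjugacy class other than~$\{e\}$ is infinite. Such a group is never virtually nilpotent. In this section we describe the boundaries of a generic walk on an ICC group.

\begin{theorem}\label{th:ICC}
Let $G$ be a finitely generated ICC group and $\omega$ be any weight. For a generic $\mu\in\PP_\omega(G)$, the following claims hold for all $\lambda\in I(\mu)$ simultaneously.

{\rm1.} The simplex $\Sigma_\lambda$ is the Poulsen simplex.

{\rm2.} The Martin boundary is the whole of~$\Sigma_\lambda$. In particular, it is homeomorphic to the Hilbert cube.

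{\rm3.} The fiber $\A_\lambda$ is homeomorphic to~$\ell^2$.

{\rm4.} Every metrizable Choquet simplex is affinely homeomorphic to a closed face of~$\Sigma_\lambda$ consisting of eigenfunctions.

{\rm5.} The points with trivial stabilizer and dense orbit form a dense $G_\delta$ subset of~$\A_\lambda$.
\end{theorem}

The proof rests on three lemmas. For $\alpha>0$, let $\UU_\alpha$ be the set of measures $\mu\in\PP_\omega(G)$ that are positive on~$S_0$ and satisfy $\alpha\in I(\mu)$. This set is open.

\begin{lemma}[on the Green function]\label{lem:Green}
Suppose that $G$ is not virtually nilpotent.

{\rm1.} For each $x\in G$, the value $\Phi_{\mu,\lambda}(x)$ is finite and depends continuously on $\mu\in\UU_\alpha$, uniformly in $\lambda\ge\alpha$.

{\rm2.} The norm $\|\Phi_{\mu,\alpha}*\Phi_{\mu,\alpha}\|_2$ is locally bounded on~$\UU_\alpha$. In particular, $\Phi_{\mu,\alpha}\in\ell^2(G)$.

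{\rm3.} If $\mu\in\UU_\alpha$ is finitely supported, then $\omega(x)\Phi_{\mu,\alpha}(x)\to0$ as $x\to\infty$.
\end{lemma}

\begin{proof}
We claim that every $\mu_0\in\UU_\alpha$ has a neighborhood on which
\begin{equation}\label{eq:decay}
\sup_x\mu^k(x)\le C_d\,\alpha^k(k+1)^{-d}\qquad\text{for all }k\ge0,\ d\ge1,
\end{equation}
with constants $C_d$ independent of~$\mu$. If $\rho(\mu_0)<\alpha$, this follows from $\mu^k(x)\le\rho(\mu)^k$. Otherwise $\alpha=1$. By Gromov's theorem \cite{Gr}, \cite{DW}, for every~$D$ the ball of radius~$n$ in~$G$ has at least $c_Dn^D$ elements. Varopoulos' bound then gives $\sup_x\mu^k(x)\le Ck^{-D/2}$, where $C$ depends only on $G$, $S_0$, $D$, and a positive lower bound for~$\mu$ on~$S_0$ (see \cite{HS}, \cite[\S14]{Wo}). This proves~\eqref{eq:decay}.

Claim~1 follows, since each $\mu^k(x)$ is continuous in~$\mu$. For $\Phi=\Phi_{\mu,\alpha}$, symmetry gives
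$$
\|\Phi*\Phi\|_2^2=(\Phi*\Phi*\Phi*\Phi)(e)=\sum_{k\ge0}\binom{k+3}{3}\alpha^{-k}\mu^k(e).
$$
Together with \eqref{eq:decay} and the inequality $\Phi\le\Phi*\Phi$, this proves Claim~2.

Now let $\mu$ be supported in the ball of radius~$r$. Only the terms with $k\ge|x|/r$ contribute to~$\Phi(x)$. By~\eqref{eq:decay}, $\Phi$ decays faster than any power of~$|x|$, which proves Claim~3 for polynomial weights. For the other subexponential weights we have $\rho(\mu)<\alpha$, so $\Phi$ decays exponentially. In the remaining case, $\omega\mu^k\le(\omega\mu)^k$ for $k\ge1$ by submultiplicativity. Since $\rho(\omega\mu)<\alpha$, it follows that $\omega\Phi\in\ell^2(G)$.
\end{proof}

The next lemma is a slight variant of the existence of superswitching elements \cite{FHTV}, \cite{EK}. We include a proof because we also need to exclude the equality $g^2=e$, which is allowed there.

\begin{lemma}[on switching elements]\label{lem:switch}
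Every countable ICC group contains a sequence $(g_n)$ such that
$$
g_n^{-1}ug_n\to\infty\quad\text{for all }u\ne e,\qquad g_nug_n\to\infty\quad\text{for all }u.
$$
\end{lemma}

\begin{proof}
Given a finite set~$F$, call $g$ \textit{good} if $g^{-1}ug\notin F$ for $u\in F\setminus\{e\}$ and $gug\notin F$ for $u\in F$. It suffices to find a good element for each~$F$.

Call a set \textit{thin} if it is covered by finitely many cosets of subgroups of infinite index. Translates and finite unions of thin sets are thin, and by Neumann's lemma~\cite{Ne} the whole group is not thin. For $u\ne e$, the solutions~$g$ of an equation $g^{-1}ug=v$ lie in one coset of the centralizer of~$u$, so they form a thin set. If $gug=v$, then $(gu)^2=vu$. When $vu\ne e$, this puts $gu$ in the centralizer of~$vu$, which is thin. Hence there is a thin set~$T$ such that every $g\notin T$ either is good or satisfies $(gu)^2=e$ for some $u\in F$.

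Suppose that no element is good. Fix distinct elements $a_0,\dots,a_{|F|}$, and let $g\notin\bigcup_i a_i^{-1}T$. By the pigeonhole principle, $(a_igu)^2=(a_jgu)^2=e$ for some $i\ne j$ and some $u\in F$. Put $t=a_igu$ and $b=a_ja_i^{-1}\ne e$. Then $t^2=(bt)^2=e$, so $t^{-1}bt=b^{-1}$. For each of the finitely many triples $(i,j,u)$, this confines $g$ to a thin set. Thus the whole group is thin, a contradiction.
\end{proof}

Note that $g_n\to\infty$, since $g_n^2\to\infty$. We fix such a sequence and add to a given walk rare jumps leading from the support of a measure~$a$ to the point~$g_n$.

\begin{lemma}[jump lemma]\label{lem:jump}
Let $G$ be a finitely generated ICC group, $\mu\in\UU_\alpha$ be finitely supported, and $\beta>\alpha$. For every finitely supported probability measure~$a$ on~$G$ there are measures $\mu_n\to\mu$ in~$\PP_\omega(G)$ such that for each $x\in G$,
$$
K_{\mu_n,\lambda}(x,g_n)\to K_{\mu,\lambda}(x,a)\qquad\text{uniformly in }\lambda\in[\alpha,\beta].
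$$
\end{lemma}

\begin{proof}
Write $\Psi=\Phi_{\mu,\alpha}$ and put
$$
\eps_n=\sqrt{\frac{\Psi(g_n)}{\omega(g_n)}},\qquad
\nu_n=\frac12\sum_y a(y)\bigl(\delta_{y^{-1}g_n}+\delta_{g_n^{-1}y}\bigr),\qquad
\mu_n=(1-\eps_n)\mu+\eps_n\nu_n.
$$
Claim~3 of Lemma~\ref{lem:Green} gives
\begin{equation}\label{eq:eps}
\eps_n\omega(g_n)\to0,\qquad \Psi(g_n)=o(\eps_n).
\end{equation}
Since $\|\nu_n\|_\omega=O(\omega(g_n))$, after discarding finitely many terms we have $\mu_n\in\UU_\alpha$ and $\mu_n\to\mu$.

Let $\lambda\in[\alpha,\beta]$; all estimates below are uniform in~$\lambda$. Set
$$
\Phi=\Phi_{\mu,\lambda},\qquad \Phi_n=\Phi_{\mu_n,\lambda},\qquad
B_n=\sum_{k\ge0}\Bigl(\frac{1-\eps_n}{\lambda}\Bigr)^k\mu^k,\qquad V_n=\frac{\eps_n}{\lambda}\,\nu_n.
$$
Then $B_n\le\Phi\le\Psi$, and $B_n\to\Phi$ pointwise by dominated convergence. Sorting trajectories according to whether they make no, one, or at least two steps drawn from~$\nu_n$, we obtain
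\begin{equation}\label{eq:split}
\Phi_n=B_n+B_n*V_n*B_n+B_n*V_n*\Phi_n*V_n*B_n.
\end{equation}
We evaluate the three terms at $x^{-1}g_n$, with $x$ fixed.

\textit{No jumps.} Applying \eqref{eq:Harnack} to $K_{\mu,\alpha}(\cdot,g_n)$ and using \eqref{eq:eps}, we get
$$
B_n(x^{-1}g_n)\le\Psi(x^{-1}g_n)\le C^{|x|}\Psi(g_n)=o(\eps_n).
$$

\textit{At least two jumps.} The functions $B_n$ and $\Phi_n$ are symmetric, so for every $h\in G$,
$$
\|B_n*\delta_h*\Phi_n\|_2^2=\sum_u(B_n*B_n)(huh^{-1})\,(\Phi_n*\Phi_n)(u)
\le\|\Psi*\Psi\|_2\,\|\Phi_n*\Phi_n\|_2.
$$
The right-hand side is bounded by Claim~2 of Lemma~\ref{lem:Green}. Averaging over~$h$ gives $\|B_n*V_n*\Phi_n\|_2=O(\eps_n)$. Also $\|V_n*B_n\|_2\le\alpha^{-1}\eps_n\|\Psi\|_2$. By the Cauchy--Schwarz inequality, the last term of~\eqref{eq:split} is $O(\eps_n^2)$ everywhere on~$G$.

\textit{Exactly one jump.} For $y$ in the support of~$a$ we have
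\begin{align}
(B_n*\delta_{y^{-1}g_n}*B_n)(x^{-1}g_n)&=\sum_u B_n(x^{-1}u^{-1}y)\,B_n(g_n^{-1}ug_n),\label{eq:forward}\\
(B_n*\delta_{g_n^{-1}y}*B_n)(x^{-1}g_n)&=\sum_u B_n(x^{-1}u^{-1})\,B_n(y^{-1}g_nug_n).\label{eq:backward}
\end{align}
The functions $u\mapsto\mathbf 1_{u\ne e}\Psi(g_n^{-1}ug_n)$ and $u\mapsto\Psi(y^{-1}g_nug_n)$ have $\ell^2$-norm at most~$\|\Psi\|_2$, and they tend to zero pointwise by Lemma~\ref{lem:switch}. Hence they tend to zero weakly in~$\ell^2(G)$. Since $B_n\le\Psi\in\ell^2(G)$, the sum~\eqref{eq:backward} tends to zero, and so does the part of~\eqref{eq:forward} with $u\ne e$. The term of~\eqref{eq:forward} with $u=e$ tends to $\Phi(x^{-1}y)\Phi(e)$.

Altogether,
$$
\Phi_n(x^{-1}g_n)=\frac{\eps_n}{2\lambda}\Bigl(\Phi(e)\sum_y a(y)\Phi(x^{-1}y)+o(1)\Bigr).
$$
The main term in parentheses is bounded below by its positive value at $\lambda=\beta$. It remains to divide by the same formula with $x=e$.
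\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ICC}]
Take rational numbers $0<\alpha<\beta$, a finitely supported probability measure~$a$ with rational values, and an integer $m\ge1$. Let $\mathcal O$ be the set of $\mu\in\UU_\alpha$ for which there is $g\in G$ with
$$
\max_{|x|\le m}\ \max_{\lambda\in[\alpha,\beta]}\bigl|K_{\mu,\lambda}(x,g)-K_{\mu,\lambda}(x,a)\bigr|<\frac1m.
$$
By Claim~1 of Lemma~\ref{lem:Green}, both kernels are continuous in~$\mu$ uniformly in $\lambda\in[\alpha,\beta]$. So $\mathcal O$ is open, and the measures~$\mu_n$ of Lemma~\ref{lem:jump} belong to~$\mathcal O$ for large~$n$. Since finitely supported measures are dense, $\mathcal O$ is dense in~$\UU_\alpha$. Thus $\UU_\alpha\setminus\mathcal O$ is nowhere dense. A generic measure~$\mu$ has full support and avoids all of these countably many sets. Fix such a~$\mu$.

Every $\lambda\in I(\mu)$ lies in a rational interval $[\alpha,\beta]$ with $\alpha\in I(\mu)$. Hence the closure of the set $Y=\{K(\cdot,y):y\in G\}$ in~$\Sigma_\lambda$ contains $K(\cdot,a)$ for all rational~$a$, and therefore for all finitely supported~$a$. The functions $K(\cdot,a)$ make up the convex hull of~$Y$, which is dense in~$\Sigma_\lambda$ by (M1), (M2), and the Krein--Milman theorem. So \textit{$Y$ itself is dense in~$\Sigma_\lambda$}.

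The points of~$Y$ are extreme, which proves Claim~1. The space $\Sigma_\lambda$ has no isolated points, so $Y$ stays dense after the removal of any finite subset. This proves Claim~2. By (M1), the fiber $\A_\lambda$ is obtained from the set of extreme points of the Poulsen simplex by deleting the countable set~$Y$. Claim~3 now follows from the theorems quoted in Section~2.3.

For Claim~4, recall that the metrizable Choquet simplices are exactly the projective limits of sequences of finite-dimensional simplices (see~\cite{LL}). Write the given simplex as $Q=\varprojlim\operatorname{Prob}(X_n)$ with finite sets~$X_n$. Let $Q'=\varprojlim\operatorname{Prob}(X_n\times\{0,1\}^n)$, where the connecting maps act as before on the first coordinate and erase the last digit of the second. The simplex~$Q'$ projects onto $\operatorname{Prob}(\{0,1\}^{\mathbb N})$. The preimages of the Dirac measures are uncountably many disjoint closed faces, each a copy of~$Q$. Embed $Q'$ in~$\Sigma_\lambda$ as a closed face. Some copy of~$Q$ misses the countable set~$Y$. Its extreme points lie in~$\A_\lambda$, so it consists of eigenfunctions by~(M3).

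Finally, $gK(\cdot,y)=K(\cdot,gy)$, so $Y$ is a free dense orbit. The set of points of~$\Sigma_\lambda$ with trivial stabilizer and dense orbit is a $G_\delta$, and it is dense because it contains~$Y$. The extreme points form a dense $G_\delta$, and hence so does~$\A_\lambda$. Claim~5 follows from Baire's theorem.
\end{proof}

\section{Arbitrary groups and the converse of Margulis' theorem}

Define normal subgroups $Z_\gamma$ of~$G$ by transfinite induction. Put $Z_0=\{e\}$, let $Z_{\gamma+1}$ consist of the elements whose conjugacy classes are finite modulo~$Z_\gamma$, and take unions at limit ordinals. The union~$Z$ of all these subgroups is the \textit{hyper-FC-center} of~$G$. It is amenable. We have $Z=G$ if and only if $G$ is virtually nilpotent \cite{DM}, \cite{Mc}. Otherwise $G/Z$ is an ICC group.

A function is called \textit{$N$-invariant} if it is constant on the cosets of the normal subgroup~$N$.

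\begin{theorem}\label{th:main}
Let $G$ be a finitely generated group, $\omega$ be a weight, and $\mu\in\PP_\omega(G)$ be generic.

{\rm1.} Suppose that $\omega$ is subexponential. If $G$ is virtually nilpotent, then the Laplacian absolute consists of the constant function alone. If $G$ is not virtually nilpotent, then $\A_\lambda$ is homeomorphic to~$\ell^2$ for all $\lambda\in I(\mu)$.

{\rm2.} Suppose that $\omega$ is arbitrary and $G$ is not virtually nilpotent. Then for all $\lambda\in I(\mu)$ the $Z$-invariant functions form a closed subset of~$\A_\lambda$ homeomorphic to~$\ell^2$, and this subset contains points whose stabilizer is exactly~$Z$.
\end{theorem}

To reduce the theorem to the ICC case, we compare first the eigenfunctions and then the generic measures on $G$ and on~$G/Z$. Denote by~$\bar\mu$ the image of~$\mu$ in~$G/Z$. The first claim of the next lemma is Margulis' argument~\cite{Ma}, in the form used in \cite[Lemma~4.3]{VM2}.

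\begin{lemma}[on the hyper-FC-center]\label{lem:FC}
{\rm1.} If $f\in\A_\lambda$ is $N$-invariant and the conjugacy class of~$z$ is finite modulo~$N$, then $f(zx)=f(z)f(x)$ for all~$x$.

{\rm2.} The $Z$-invariant points of $\A_\lambda(G,\mu)$ are exactly the lifts of the points of $\A_\lambda(G/Z,\bar\mu)$.

{\rm3.} If $\limsup_{n\to\infty}\mu(z^n)^{1/n}=1$ for all $z\in G$ of infinite order, then every point of the Laplacian absolute is $Z$-invariant.
\end{lemma}

\begin{proof}
By \eqref{eq:Harnack} and $N$-invariance, the eigenfunction $x\mapsto f(zx)=f(x\cdot x^{-1}zx)$ is dominated by a multiple of~$f$. Minimality gives Claim~1.

A $Z$-invariant function that is minimal on~$G$ is clearly minimal on~$G/Z$. Conversely, let $f$ be the lift of a point of $\A_\lambda(G/Z,\bar\mu)$, and write $f=\int h\,d\sigma(h)$ with a probability measure~$\sigma$ on~$\A_\lambda(G,\mu)$. We show by induction that almost every~$h$ is $Z_\gamma$-invariant. Suppose this holds for~$\gamma$, and let $z\in Z_{\gamma+1}$. By Claim~1,
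$$
\int h(z)^n\,d\sigma(h)=f(z^n)=1\qquad(n=1,2).
$$
So almost every~$h$ satisfies $h(z)=1$, and then $h(zx)=h(x)$ for all~$x$. As $G$ is countable, this gives the inductive step, and limit ordinals cause no difficulty. Thus $\sigma$ is a decomposition of~$f$ into eigenfunctions on~$G/Z$. Minimality forces $\sigma=\delta_f$, which proves Claim~2.

For Claim~3, let $f\in\A_\lambda$ be $Z_\gamma$-invariant, let $z\in Z_{\gamma+1}$, and put $t=f(z)$. By Claim~1, $f(z^n)=t^n$ for all $n\in\mathbb Z$. If $z$ has finite order, then $t=1$. Otherwise $\lambda=\Delta f(e)\ge\mu(z^n)t^n$ for all $n\in\mathbb Z$, and the assumption together with the symmetry of~$\mu$ again gives $t=1$. So $f$ is $Z_{\gamma+1}$-invariant, and we conclude by induction.
\end{proof}

We equip $G/Z$ with the image of~$S_0$ and with the weight defined by the same function~$w$.

\begin{lemma}\label{lem:open}
The map $\mu\mapsto\bar\mu$ from $\PP_\omega(G)$ to $\PP_\omega(G/Z)$ is continuous and open. Consequently, the preimage of a dense $G_\delta$ is a dense~$G_\delta$. Moreover, $I(\mu)\subset I(\bar\mu)$.
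\end{lemma}

\begin{proof}
The projection does not increase word length, so the map is $1$-Lipschitz. To prove openness, we lift any sequence $\nu_n\to\bar\mu$ to a sequence $\mu_n\to\mu$. For a coset~$c$ of~$Z$, let $\sigma_c$ be the uniform measure on its shortest elements. For $g\in c$, put
$$
\mu_n(g)=\mu(g)\min\Bigl\{1,\frac{\nu_n(c)}{\bar\mu(c)}\Bigr\}+\bigl(\nu_n(c)-\bar\mu(c)\bigr)^+\sigma_c(g),
$$
where the first term is zero if $\bar\mu(c)=0$. This is a symmetric probability measure with image~$\nu_n$. The first term tends to~$\mu$ in norm by dominated convergence, and the second has norm at most $\|\nu_n-\bar\mu\|_\omega$.

By Kesten's theorem~\cite{Ke}, projection modulo an amenable normal subgroup preserves~$\rho$. Hence $\rho(\bar\mu)=\rho(\mu)$ and $\rho(\omega\bar\mu)\le\rho(\overline{\omega\mu})=\rho(\omega\mu)$. This gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
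Suppose that $G$ is not virtually nilpotent. By Lemma~\ref{lem:open}, for a generic~$\mu$ the conclusions of Theorem~\ref{th:ICC} hold for $(G/Z,\bar\mu)$ and all $\lambda\in I(\mu)$. Together with Claim~2 of Lemma~\ref{lem:FC}, this proves Claim~2 of the theorem.

Now let $\omega$ be subexponential and $G$ be arbitrary. Take an element~$z$ of infinite order, a rational $q\in(0,1)$, and an integer $m\ge1$. The set of measures with $\mu(z^n)>q^n$ for some $n\ge m$ is open. It is dense because $q^n\omega(z^n)\to0$. So a generic measure satisfies the assumption of Claim~3 of Lemma~\ref{lem:FC}, and all its minimal eigenfunctions are $Z$-invariant. If $G$ is virtually nilpotent, then $Z=G$, so all positive eigenfunctions are constant. Otherwise the closed subset in Claim~2 is the whole fiber.
\end{proof}

For a generic measure with heavy tails, nontrivial characters are not eigenfunctions, because they are not integrable. The natural setting for Margulis' theorem is therefore that of measures with an exponential moment. A group is called \textit{finite-by-nilpotent} if it has a finite normal subgroup with nilpotent quotient.

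\begin{corollary}[converse of Margulis' theorem]\label{cor:Margulis}
Let $G$ be a finitely generated group and $c>0$. Consider all symmetric generating measures~$\mu$ with $\sum_g e^{c|g|}\mu(g)<\infty$.

{\rm1.} The group acts with finite orbits on the Laplacian absolute of each such measure if and only if it is virtually nilpotent.

{\rm2.} The group acts trivially on the Laplacian absolute of each such measure if and only if it is finite-by-nilpotent.
\end{corollary}

\begin{proof}
Sufficiency is essentially Margulis' theorem and needs no moment condition; we recall the argument. Let $H$ be a nilpotent normal subgroup of finite index with lower central series $H=\gamma_1\supset\gamma_2\supset\cdots$, and let $f\in\A_\lambda$. The elements of~$\gamma_i$ have finite conjugacy classes modulo~$\gamma_{i+1}$. Suppose that $f$ is $\gamma_{i+1}$-invariant for some $i\ge2$, and let $z=[u,v]$ with $u\in\gamma_{i-1}$, $v\in H$. Then $z^{\pm n^2}\equiv[u^{\pm n},v^n]$ modulo~$\gamma_{i+1}$. Claim~1 of Lemma~\ref{lem:FC} and \eqref{eq:Harnack} give $f(z)^{\pm n^2}\le C_1^n$ for all $n\ge1$, so $f(z)=1$. Hence $f$ is $\gamma_i$-invariant. By descending induction it is $\gamma_2$-invariant, and one more application of the lemma shows that $H$ fixes the point~$f$.

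If $N$ is a finite normal subgroup with $G/N$ nilpotent, the same lemma shows that $f$ is $N$-invariant. The argument above, applied to $H=G/N$, then shows that $f$ is a character.

Necessity in Claim~1 follows from Claim~2 of Theorem~\ref{th:main} with $\omega(g)=e^{c|g|}$, since $Z$ has infinite index when $G$ is not virtually nilpotent.

Finally, suppose that all the actions are trivial. By Claim~1, $G$ has a torsion-free nilpotent normal subgroup~$H$ of finite index. Fix a finitely supported~$\mu$ and a homomorphism $\varphi\colon H\to\mathbb R$. The functions satisfying $f(hx)=e^{\varphi(h)}f(x)$ for $h\in H$ form a space of dimension $[G:H]$, on which $\Delta$ acts by an irreducible nonnegative matrix. By the Perron--Frobenius theorem, this space contains a positive eigenfunction. That function is an integral of characters, so it is invariant under conjugation. Therefore $\varphi(ghg^{-1})=\varphi(h)$ for all $g\in G$ and $h\in H$.

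Thus $G$ acts trivially on $(\gamma_1/\gamma_2)\otimes\mathbb Q$. It then acts trivially on each $(\gamma_i/\gamma_{i+1})\otimes\mathbb Q$, which is a quotient of a tensor power of that space. Let $H_i$ be the subgroup of elements of~$H$ having a positive power in~$\gamma_i$. The factor $H_i/H_{i+1}$ embeds equivariantly in $(\gamma_i/\gamma_{i+1})\otimes\mathbb Q$, so $[G,H_i]\subset H_{i+1}$. Since $H$ is torsion-free, $H_i$ is trivial for large~$i$. Hence some finite term of the upper central series of~$G$ contains~$H$ and has finite index. By Baer's theorem \cite[14.5.1]{Ro}, a term of the lower central series of~$G$ is finite.
\end{proof}

\begin{remarks}
1 (on the fibers). For a generic measure and a subexponential weight, any two nonextreme fibers of the Laplacian absolute are homeomorphic, whatever the group. If the group is amenable and the weight is polynomial, Theorem~\ref{th:main} covers every fiber. For nonamenable groups we make no claim about the extreme fiber.

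2 (on universality). Eigenfunctions lift from $G/Z$ to~$G$. By Claim~4 of Theorem~\ref{th:ICC} and Lemma~\ref{lem:FC}, on every group that is not virtually nilpotent the normalized positive eigenfunctions of a single walk contain every metrizable Choquet simplex as a face. In particular, they contain the simplex of central measures of every branching graph.
\end{remarks}

\section{Finitely supported walks and the degenerate part of the absolute}

In this section, $\mu$ is a probability measure whose support~$S$ is finite and generates~$G$ as a semigroup. It need not be symmetric. Long jumps are no longer available, and we use instead a maximum principle for the Green function. Theorem~4.2 of~\cite{VM2} gives a sufficient condition for a quotient to preserve the positive eigenfunctions. The following theorem gives a necessary one.

\begin{theorem}\label{th:Frattini}
Let $N$ be a normal subgroup of~$G$. Suppose that for some $\lambda>1$ all positive solutions of $\Delta f=\lambda f$ are $N$-invariant. Then every subgroup~$L$ for which $LN$ has finite index in~$G$ itself has finite index in~$G$.
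\end{theorem}

\begin{proof}
The function $\Phi(x)=\sum_k\lambda^{-k}\mu^k(x^{-1})$ is positive and bounded. It satisfies $\Delta\Phi\le\lambda\Phi$, with equality off the identity. By Harnack's inequality, the functions $\Phi(x\,\cdot)/\Phi(x)$ form a precompact family. Since $S$ is finite, their limit points as $x\to\infty$ are positive eigenfunctions. Hence $\Phi(xv)/\Phi(x)\to1$ as $x\to\infty$ for each $v\in N$.

Choose a finite set $R\ni e$ with $G=LRN$. There is a finite set $F\subset N$ such that for all $r\in R$ and $s\in S$, some $v\in F$ satisfies $rsv\in LR$. For every $x\ne e$ there is $s\in S$ with $\Phi(xs)\ge\lambda\Phi(x)$. So there is a finite set~$E$ such that for every $x\notin E$, some $s\in S$ satisfies
$$
\Phi(xsv)\ge\sqrt\lambda\,\Phi(x)\qquad\text{for all }v\in F.
$$
Let $g\in G$. From any point of $gLR$ outside~$E$ we can thus move to a point of $gLR$ at which $\Phi$ is at least $\sqrt\lambda$ times larger. As $\Phi$ is bounded, $gLR$ meets~$E$. Therefore $G=ER^{-1}L$.
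\end{proof}

\begin{remark}
Suppose that $G$ acts trivially on the Laplacian absolute of one finitely supported symmetric measure. Nontrivial characters have eigenvalues greater than~$1$, so all positive harmonic functions are constant. By the theorem of Amir and Kozma~\cite{AK}, $G$ has subexponential growth. If $G$ is virtually nilpotent, the last part of the proof of Corollary~\ref{cor:Margulis} shows that it is finite-by-nilpotent. Otherwise Theorem~\ref{th:Frattini}, with $N=[G,G]$, shows that $G$ is a group of intermediate growth in which every subgroup mapping onto a finite-index subgroup of $G/[G,G]$ has finite index. We do not know whether such a group exists.
\end{remark}

This exceptional possibility disappears when the degenerate part of the absolute is included. Call two words over~$S$ \textit{equivalent} if they have the same length and the same product in~$G$. A probability measure on~$S^\infty$ is \textit{central} if equivalent words define cylinders of equal measure. The \textit{absolute} of $(G,S)$ is the set of ergodic central measures. For commutative groups it consists of Bernoulli measures~\cite{VM1}, which generalizes de~Finetti's theorem. Let $\pi\colon G\to(G/[G,G])\otimes\mathbb R$ be the natural map.

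\begin{corollary}[converse of de Finetti's theorem]\label{cor:deFinetti}
If the absolute of $(G,S)$ consists of Bernoulli measures for every finite collection of generators~$S$, then $[G,G]$ is finite. It suffices to assume this for one collection~$S$ in which every vertex of the convex hull of~$\pi(S)$ has a unique preimage.
\end{corollary}

\begin{proof}
Let $\mu$ be uniform on a collection~$S$ whose absolute consists of Bernoulli measures. By \cite[Theorem~3.4]{VM2}, all minimal eigenfunctions are characters, so Theorem~\ref{th:Frattini} applies with $N=[G,G]$. If $\pi$ is trivial, the choice $L=\{e\}$ shows that $G$ is finite. Otherwise, collections with the stated vertex property exist: add to any collection the elements $b_i^{\pm m}$, where the $\pi(b_i)$ form a basis and $m$ is large. So we may assume that $S$ has this property.

Let $b\in S$ project to a vertex. Choose an affine function of~$\pi(s)$ that vanishes for $s=b$ and is positive for all other $s\in S$. Call its sum over the letters of a word the \textit{cost} of the word. Equivalent words have equal cost.

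We claim that for every~$D$ there is~$n_0$ such that each word of length greater than~$n_0$ and cost at most~$D$ is equivalent to a word beginning with~$b$. If not, take counterexamples of lengths tending to infinity, and consider the uniform measures on their equivalence classes. Along a subsequence, their values on all cylinders converge. The limit is a central measure concentrated on infinite words that have cost at most~$D$ and do not begin with~$b$. Almost all of its ergodic components are concentrated on the same set. But the only Bernoulli measure concentrated on words of finite cost is the Dirac measure at $bbb\dots$. This contradiction proves the claim.

Let $g\in G$ be represented by a word~$W$ of length~$l$ and cost~$D$. Applying the claim repeatedly to~$Wb^n$, we get $gb^n\in b^{n+l-n_0}S^{n_0}$ for all large~$n$. So the conjugates $b^{-n}gb^n$ take finitely many values, and $g$ commutes with a positive power of~$b$. Since $G$ is finitely generated, a positive power of~$b$ is central.

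The vertices span $(G/[G,G])\otimes\mathbb R$, so the center of~$G$ has image of finite index in $G/[G,G]$. By Theorem~\ref{th:Frattini}, the center has finite index in~$G$. Then $[G,G]$ is finite by Schur's theorem \cite[10.1.4]{Ro}.
\end{proof}

\section{Examples}

\subhead{6.1. Free groups.}
For the simple random walk~$\mu_0$ on a nonabelian free group, each fiber of the Laplacian absolute is the Cantor set of ends~\cite{VM15}. Take $\omega(g)=e^{c|g|}$ with $c>0$ so small that $\rho(\omega\mu_0)<1$. By Theorem~\ref{th:ICC}, for a generic measure near~$\mu_0$ in~$\PP_\omega(G)$ the classical Martin boundary is the Hilbert cube, and its minimal part is homeomorphic to~$\ell^2$. The PF boundary of such a measure is still the space of ends~\cite{Ka}. So the reduction of the absolute to the PF boundary found in~\cite{VM15} is destroyed by arbitrarily small perturbations with exponential tails.

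The tails cannot be made lighter. By Gou\"ezel's theorem~\cite{Go}, if a symmetric generating measure on a nonelementary hyperbolic group has all exponential moments, then its Martin boundary for every $\lambda>\rho(\mu)$ is the Gromov boundary.

\subhead{6.2. Groups of intermediate growth.}
Let $G$ be a group of intermediate growth, such as the Grigorchuk group, and let $\omega(g)=(1+|g|)^p$ with $p\ge1$. Every measure in~$\PP_\omega(G)$ has zero asymptotic entropy, so every generating one has trivial PF boundary~\cite{KV}. For a generic measure, all fibers~$\A_\lambda$, $\lambda\ge1$, are nevertheless homeomorphic to~$\ell^2$. The PF boundary is then a single point of the Hilbert space~$\A_1$.

\subhead{6.3. The discrete Heisenberg group.}
For every measure, the Laplacian absolute consists of characters, so it depends on at most two parameters. For a generic measure and a subexponential weight it collapses to a point. By Theorem~\ref{th:main}, only virtually nilpotent groups can have finite-dimensional fibers for all walks with an exponential moment.

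\renewcommand{\refname}{{\normalsize\sc References}}
\end{document}
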